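\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\wD}{\widehat{\Delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Magic arrangements and freeness of splines]{Magic arrangements and freeness of trivariate splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the triangulations of a three-dimensional ball whose module of $C^r$ splines is free for infinitely many $r$. For these triangulations the module is free for every $r$. The planes through each interior vertex must be spanned by a magic configuration in the sense of Murty, and the remaining conditions concern how walls and edges reach the boundary. As a consequence we obtain a statement of Terao type: freeness for all orders of smoothness depends only on the abstract complex and the matroid of its vertices.
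\end{abstract}

\maketitle

\section{Introduction}

A central hyperplane arrangement $\A$ is free if its module of logarithmic derivations is free. Terao asked whether this property depends only on the intersection lattice. Tsujie recently gave a counterexample over $\mathbb{F}_{121}$~\cite{Tsujie}, but the question is open in characteristic zero. For multi-arrangements, freeness is not combinatorial~\cite{DiP}. On the other hand, Abe, Terao and Yoshinaga classified the arrangements on which \emph{every} multiplicity is free, and this stronger property is combinatorial~\cite{ATY}.

DiPasquale~\cite{DiP} characterized free multi-arrangements by the exactness of a complex built from powers of linear forms. This complex is modelled on one which governs splines~\cite{Billera,SS,Spect}. In this paper we work on the spline side of the analogy. We do not settle Terao's question. We solve, in dimension three, the classification problem for splines which corresponds to that of~\cite{ATY}.

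Let $\Delta\subset\R^3$ be a simplicial complex triangulating a ball, and let $\wD\subset\R^4$ be the cone over it. The piecewise polynomial functions of class $C^r$ on $\wD$ form a graded module $C^r(\wD)$ over $S=\R[x_0,\ldots,x_3]$. Its degree $d$ part is the space of $C^r$ splines of degree at most $d$ on $\Delta$. The study of its freeness was begun by Billera and Rose~\cite{BR}. For planar triangulations, Schenck and Stillman showed that the module is free for all $r$ exactly when every interior edge extends to the boundary along a straight path of edges~\cite{SS}. In dimension three, freeness for all $r$ is known for particular complexes. These include the Alfeld split, which Schenck related to the braid multi-arrangement~\cite{Alfeld}, and some of its refinements~\cite{SchSor}.

A \emph{wall} is an interior triangle of $\Delta$. For an interior face $\gamma$, let $\A_\gamma$ be the set of planes spanned by the walls containing $\gamma$. If $v$ is an interior vertex, then $\A_v$ is a central arrangement of rank three with origin $v$. For a plane $H$, let $\Delta_H$ be the subcomplex generated by the walls lying in $H$. If $\A$ is an arrangement and $L$ is a line, $\A_L$ denotes the set of planes of $\A$ containing $L$.

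\begin{defn}\label{def:magic}
A central arrangement $\A$ of rank three in $\R^3$ is \emph{magic} if there is a finite set of lines through the origin, called \emph{centers}, such that
\begin{itemize}
\item $\A$ consists of all the planes spanned by two centers, and
\item the centers can be given positive weights whose sum is the same on every plane of $\A$.
\end{itemize}
\end{defn}

The centers are determined by $\A$ (Lemma~\ref{lem:centers}). By a theorem of Ackerman, Buchin, Knauer, Pinchasi and Rote, there are only three kinds of magic arrangements (Theorem~\ref{thm:Murty}).

\begin{defn}\label{def:trapped}
Suppose $\A_v$ is magic for every interior vertex $v$. A \emph{trapped segment} is a path $v_0,\ldots,v_t$ ($t\ge0$) of interior vertices along a line $L$, together with a set $\B$ of planes, such that
\begin{itemize}
\item for every $i$, the line $L$ is a center of $\A_{v_i}$ and $(\A_{v_i})_L=\B$, and
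\item among the edges $e\subset L$ containing some $v_i$, those with $\A_e=\B$ are exactly the edges of the path.
\end{itemize}
\end{defn}

Our main result is the following.

\begin{thm}[Classification]\label{thm:main}
For a triangulated ball $\Delta\subset\R^3$ the following are equivalent.
\begin{enumerate}
\item $C^r(\wD)$ is free for every $r\ge 0$.
\item $C^r(\wD)$ is free for infinitely many $r$.
\item The three conditions below hold.
\begin{enumerate}
\item $\A_v$ is magic for every interior vertex $v$.
\item $H_i(\Delta_H,\Delta_H\cap\partial\Delta;\R)=0$ for $i=0,1$ and every plane $H$.
\item There is no trapped segment.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:comb}
Whether $C^r(\wD)$ is free for infinitely many $r$ depends only on the abstract complex $\Delta$ and on the matroid of affine dependencies among its vertices.
\end{cor}

Rose conjectured that freeness of $C^r(\wD)$ implies freeness of $C^{r-1}(\wD)$, and Dalbec and Schenck proved this in the plane~\cite{DS}. It does not hold in dimension three (compare~\cite{DS} and Example~\ref{ex:gap}). Theorem~\ref{thm:main} shows that an asymptotic form does hold there: the set of $r$ for which $C^r(\wD)$ is free is either finite or everything.

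The proof rests on a statement about arrangements. In \S~\ref{sec:necessary} we show that if the syzygies among the $m$th powers of the defining forms of $\A$ come from flats of rank two for infinitely many $m$, then $\A$ is magic. In \S~\ref{sec:sufficient} we show that a magic arrangement has this property for all $m$. We assemble these local results in \S~\ref{sec:proof} and work out Example~\ref{ex:gap} in \S~\ref{sec:gap}.

\subsection{Examples}
Suppose $\Delta$ is the cone from a single interior vertex $v$ over $\partial\Delta$. Then (b) says that the walls in any one plane meet $\partial\Delta$ in a connected set. Condition (c) says that every center $L$ contains an edge $e$ with $\A_e=(\A_v)_L$.

\begin{exm}
Take a tetrahedron, a pyramid over a quadrilateral, or a triangular prism. Draw both diagonals in each quadrilateral face and cone from a general interior point. The centers are the $4$, $5$ or $6$ lines through the original vertices, with equal weights. In each case $C^r(\wD)$ is free for all $r$. The first case is the Alfeld split.
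\end{exm}

\begin{exm}
The barycentric subdivision of a Platonic solid has free spline modules for all $r$. Here $\A_v$ is a Coxeter arrangement. For $A_3$ the centers are the four threefold axes. For $H_3$ they are the six fivefold axes. For $B_3$ they are the three fourfold axes, with weight $2$, and the four threefold axes, with weight $1$.
\end{exm}

\begin{exm}\label{ex:gap}
Cut the octahedron $|x|+|y|+|z|\le1$ by the seven planes
\[
xyz(x+y+z)(x+y-z)(x-y+z)(x-y-z)=0.
\]
Each face is divided into four triangles, so we obtain $32$ tetrahedra around the origin. We show in Proposition~\ref{prop:gap} that $C^r(\wD)$ is free if and only if $r=0$ or $r=2$.
\end{exm}

\section{Preliminaries}\label{sec:prelim}

Throughout, $m=r+1$ and $a_+=\max\{a,0\}$. We write $\alpha_H$ for a linear form defining a plane $H$, or the cone over it.

For an interior face $\gamma$ of $\Delta$, put $J_\gamma=\langle\alpha_H^m: H\in\A_\gamma\rangle\subset S$. The modules $\cJ_i=\bigoplus_{\dim\gamma=i}J_\gamma$ form a subcomplex $\cJ_\bullet$ of the chain complex of $(\Delta,\partial\Delta)$ with coefficients in $S$.

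\begin{thm}[Schenck~\cite{Spect}]\label{thm:Schenck}
$C^r(\wD)$ is free if and only if $H_0(\cJ_\bullet)=H_1(\cJ_\bullet)=0$.
\end{thm}

In~\cite{Spect} the condition is that the quotient by $\cJ_\bullet$ has no homology below the top degree. The two forms are equivalent because $\Delta$ is a ball.

Now let $\A$ be a central arrangement of rank three in $\R^3$, and let $P=\R[x,y,z]$. Define $F(\A)$, $J(\A)$ and $Z(\A)$ by the exact sequence
\[
0\to Z(\A)\to F(\A)=\bigoplus_{H\in\A}P(-m)\to J(\A)=\langle\alpha_H^m:H\in\A\rangle\to0.
\]
By a \emph{line of $\A$} we mean a flat $L$ of rank two, and we put $k_L=|\A_L|\ge2$. The syzygies involving only planes through $L$ form a submodule $Z(\A_L)$ of $Z(\A)$. We say that $Z(\A)$ is \emph{locally generated} if $Z(\A)=\sum_L Z(\A_L)$. Conditions of this kind also decide freeness of multi-arrangements of rank three~\cite[\S~7]{DiP}.

\begin{lem}\label{lem:rank2}
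Let $j=d-m+1$. Then
\[
\dim Z(\A_L)_d=\sum_{i\ge0}\big((k_L-1)(j-i)-m\big)_+.
\]
In particular, the lowest degree of $Z(\A_L)$ is $d_L=m+\lfloor m/(k_L-1)\rfloor$.
\end{lem}
\begin{proof}
In two variables, the $m$th powers of $k$ pairwise independent linear forms generate a space of dimension $\min\{d+1,kj\}$ in degree $d\ge m$~\cite{GS}. Their syzygies of degree $d$ therefore have dimension $(kj-d-1)_+=((k-1)j-m)_+$. Now adjoin the third variable.
\end{proof}

Let $T$ be the polynomial ring dual to $P$. A plane $H\in\A$ gives a point $p$ of the dual projective plane, with ideal $I_p\subset T$. A line of $\A$ gives a line through $k_L$ of these points. We put $I_p^j=T$ for $j\le0$. The following duality is due to Emsalem and Iarrobino~\cite{EI}; see~\cite{GS} for its use in spline theory.

\begin{lem}\label{lem:apolar}
For $d\ge m$ and $j=d-m+1$, the annihilator of $(\alpha_H^mP)_d$ in $T_d$ is $(I_p^j)_d$. Hence $\dim(P/J(\A))_d=\dim\big(\bigcap_pI_p^j\big)_d$.
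\end{lem}

Since $n$ points impose independent conditions on forms of degree at least $n-1$, it follows that $Z(\A)_m=0$ for $m\ge|\A|-1$.

For $y\ge0$ define
\[
\lambda_L(y)=\Big(y-\frac1{k_L-1}\Big)_+,\qquad \delta(y)=1+y-\sum_L\lambda_L(y),
\]
where $L$ runs over the lines of $\A$. The function $\delta$ is concave and $\delta(0)=1$. It tends to $-\infty$ because $\A$ has at least three lines. So $\delta$ has a unique zero $y_0>0$, and it is positive on $[0,y_0)$.

\begin{lem}\label{lem:centers}
If $\A$ is magic, its centers are the lines $L$ of $\A$ with $1/(k_L-1)<y_0$. In particular, every center lies on more planes than every other line of $\A$.
\end{lem}
\begin{proof}
The centers span $\R^3$, so each is a line of $\A$, and the total weight exceeds the weight on a plane. Scale the weights so that these two numbers are $1+y$ and $y$.

If $L$ is a center of weight $w$, the planes through $L$ partition the other centers. Thus $1+y=w+k_L(y-w)$, that is, $w=y-1/(k_L-1)$. If $L$ is not a center, the planes through $L$ contain disjoint sets of centers. Thus $k_Ly\le1+y$, that is, $y\le1/(k_L-1)$. The weights are therefore the numbers $\lambda_L(y)$. Their sum is $1+y$, so $y=y_0$.
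\end{proof}

We will need the solution of a conjecture of Murty.

\begin{thm}[\cite{ABKPR}]\label{thm:Murty}
Suppose a finite non-collinear set of points in the real projective plane has positive weights whose sum is the same on every line spanned by the set. Then one of the following holds.
\begin{enumerate}
\item All the points but one are collinear.
\item No three of the points are collinear.
\item The set consists of the four vertices and the three diagonal points of a complete quadrangle.
\end{enumerate}
\end{thm}

\section{Syzygies of large powers}\label{sec:necessary}

In this section we prove that local generation for infinitely many $m$ forces $\A$ to be magic. We compare $Z(\A)$ with the curves in the dual plane which contain the lines of $\A$ as multiple components.

Fix $j\ge1$ and put $d=m+j-1$. Let $a_L=(j-\lfloor m/(k_L-1)\rfloor)_+$. This is the number of non-zero terms in the sum of Lemma~\ref{lem:rank2}. Put
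\[
d'=d-\sum_La_L,\qquad j_H=j-\sum_{L\subset H}a_L,\qquad
\chi=\binom{d'+2}2-\sum_{H\in\A}\binom{j_H+1}2,
\]
where $\binom u2=u(u-1)/2$ for every integer $u$. Finally, let
\[
c=\sum a_La_{L'},\qquad \varepsilon=\sum_L\dim Z(\A_L)_d-\dim Z(\A)_d.
\]
The sum defining $c$ runs over the unordered pairs of distinct lines of $\A$ which do not lie on a common plane of $\A$.

\begin{lem}\label{lem:count}
Suppose $Z(\A)$ is locally generated. Then $\chi\ge0$. If moreover $d'\ge0$, then $c=\varepsilon=0$.
\end{lem}
\begin{proof}
Expand $\chi$ as a quadratic polynomial in the $a_L$. Its constant term is
\[
\binom{d+2}2-|\A|\binom{j+1}2=\dim(P/J(\A))_d-\dim Z(\A)_d.
\]
The terms involving $a_L$ alone add up to
\[
\sum_{i=0}^{a_L-1}\big(k_L(j-i)-(d-i+1)\big)=\dim Z(\A_L)_d.
\]
For $L\neq L'$, the coefficient of $a_La_{L'}$ is $1$ minus the number of planes of $\A$ containing both lines. Hence
\begin{equation}\label{eq:chi}
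\chi=\dim(P/J(\A))_d+\varepsilon+c.
\end{equation}
Local generation gives $\varepsilon\ge0$, so $\chi\ge0$.

Suppose $d'\ge0$. The forms in $T_{d'}$ which vanish to order at least $j_H$ at the point dual to $H$, for every $H$, make up a space of dimension at least $\chi$. Multiply them by the $a_L$th power of the equation of the line dual to $L$, for every $L$. The products have degree $d$ and vanish to order at least $j$ at all the points. By Lemma~\ref{lem:apolar}, $\dim(P/J(\A))_d\ge\chi$. Now \eqref{eq:chi} gives $c=\varepsilon=0$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $Z(\A)$ is locally generated for infinitely many $m$, then $\A$ is magic.
\end{prop}
\begin{proof}
Fix $y>0$, take $j=\lfloor ym\rfloor$, and let $m\to\infty$ through the given values. Then $a_L/m\to\lambda_L(y)$ and $d'/m\to\delta(y)$. Let $X$ be the set of lines with $\lambda_L(y_0)>0$.

First take $y<y_0$ so close to $y_0$ that $\lambda_L(y)>0$ for all $L\in X$. For large $m$ we have $d'\ge0$, hence $c=0$. So any two lines of $X$ span a plane of $\A$.

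Next take $y=y_0$. Then
\[
0\le\lim\frac{2\chi}{m^2}=-\sum_{H\in\A}\Big(y_0-\sum_{L\subset H}\lambda_L(y_0)\Big)^2.
\]
So the weights $\lambda_L(y_0)$ add up to $y_0$ on every plane of $\A$. Each weight is smaller than $y_0$, so every plane of $\A$ contains at least two lines of $X$. Thus $\A$ is magic with set of centers $X$.
\end{proof}

\section{Syzygies on magic arrangements}\label{sec:sufficient}

We now prove the converse, for every $m$.

\begin{prop}\label{prop:sufficient}
If $\A$ is magic, then for every $m\ge1$ the module $Z(\A)$ is the sum of the $Z(\A_L)$ over the centers $L$.
\end{prop}

We first translate this to the dual plane. The centers become a set $X$ of lines, and the planes of $\A$ become the set $\Pi$ of all their intersection points. We use the same letter for a line and for its equation. For an integer $d$ and integers $\bj=(j_p)_{p\in\Pi}$, consider the following gluing property.

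\begin{quote}
$G(d,\bj)$: \ Whenever forms $\varphi_\ell\in T_d$ ($\ell\in X$) satisfy $\varphi_\ell-\varphi_{\ell'}\in I_p^{j_p}$ for $p=\ell\cap\ell'$, there is a form $\varphi\in T_d$ with $\varphi-\varphi_\ell\in I_p^{j_p}$ for all $\ell\in X$ and all $p\in\ell\cap\Pi$.
\end{quote}

This is trivially true for $d<0$. If all the $j_p$ are equal to $j$ we write $G(d,j)$.

Let $d\ge m$ and $j=d-m+1$. By Lemma~\ref{lem:apolar}, the dual space of $F(\A)_d$ is $\bigoplus_p(T/I_p^j)_d$. The annihilator of $Z(\A)_d$ is the image of $T_d$. The annihilator of $Z(\A_L)_d$ consists of the tuples whose entries along the line dual to $L$ come from a single form. Hence Proposition~\ref{prop:sufficient} holds in degree $d$ if $G(d,j)$ does.

The next lemma removes one line. It is a version for gluing of the classical method of residuation, which is used for Hilbert functions of fat points in~\cite{CHT} and for splines on vertex stars in~\cite{DV}.

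\begin{lem}\label{lem:peel}
Fix $\ell_0\in X$, and obtain $\bj'$ from $\bj$ by subtracting $1$ at the points of $\ell_0$. Suppose that for each $\ell\in X$ other than $\ell_0$, with $q=\ell\cap\ell_0$ and $e=(j_q)_+$, one of the following holds.
\begin{enumerate}
\item[(i)] $j_p\le e$ for all $p\in\ell\cap\Pi$.
\item[(ii)] There is just one exception $p$ to \textup{(i)}, and $j_p=e+1\le d$.
\end{enumerate}
Then $G(d-1,\bj')$ implies $G(d,\bj)$.
\end{lem}
\begin{proof}
Subtracting $\varphi_{\ell_0}$ from all the given forms, we may assume $\varphi_{\ell_0}=0$. For $\ell\ne\ell_0$ we then have $\varphi_\ell\in I_q^e=\langle\ell_0,\ell\rangle^e$. So
\[
\varphi_\ell=\ell_0\psi_\ell+\ell^eg,\qquad \psi_\ell\in (I_q^{e-1})_{d-1},\quad g\in T_{d-e}.
\]
In case (ii) we have $d-e\ge1$ and $\ell_0(p)\ne0$. After moving a multiple of $\ell_0\ell^e$ from the second summand to the first, we may assume $g(p)=0$. In both cases we now have
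\begin{equation}\label{eq:divide}
\varphi_\ell-\ell_0\psi_\ell\in I_p^{j_p}\qquad\text{for all }p\in\ell\cap\Pi.
\end{equation}

Put $\psi_{\ell_0}=0$. The forms $\psi_\ell$ satisfy the hypothesis of $G(d-1,\bj')$. At a point $p\notin\ell_0$ this follows from \eqref{eq:divide}, since $\ell_0$ is a non-zero-divisor modulo $I_p^{j_p}$. At a point $q\in\ell_0$ it holds because $\psi_\ell\in I_q^{j_q-1}$ for every $\ell$ through $q$. Let $\psi$ be the form provided by $G(d-1,\bj')$. Then $\varphi=\ell_0\psi$ has the required property, by \eqref{eq:divide}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
We treat the three cases of Theorem~\ref{thm:Murty} in turn.

(1) In suitable coordinates $\A$ consists of $z=0$ and of planes through the center $L_0=\{x=y=0\}$. The other centers are the intersections of these planes with $z=0$. Since $z^m$ is a non-zero-divisor modulo $J(\A_{L_0})$, the module $Z(\A)$ is generated by $Z(\A_{L_0})$ and the Koszul syzygies between $z^m$ and the other powers. The latter belong to the other centers.

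(2) No three lines of $X$ are concurrent. Start with constant multiplicity $j$ and apply Lemma~\ref{lem:peel} repeatedly. If the line $\ell$ has been removed $t_\ell$ times so far, the multiplicity at $\ell\cap\ell'$ is $j-t_\ell-t_{\ell'}$. At each step choose $\ell_0$ with $t_{\ell_0}$ minimal. Then (i) holds for every $\ell$. After $d+1$ steps the degree is negative, so $G(d,j)$ holds.

(3) Here $X=\{A_1,A_2,A_3,B_1,B_2,B_3,B_4\}$. The set $\Pi$ consists of the three points $A_i\cap A_k$ and the six points $b_{ik}=B_i\cap B_k$, where
\[
b_{12},b_{34}\in A_1,\qquad b_{13},b_{24}\in A_2,\qquad b_{14},b_{23}\in A_3.
\]
We prove $G(d,j)$ for all $j$ by induction on $d$. Remove lines in the order
\[
A_1,\ A_2,\ A_3,\ B_1,\ B_2,\ B_3,\ B_4,\ A_1,\ A_2,\ A_3.
\]
The table records how much has been subtracted from $j$ at each point.
\[
\begin{array}{c|ccccccc}
\text{after step}&A_i\cap A_k&b_{12}&b_{13}&b_{14}&b_{23}&b_{24}&b_{34}\\\hline
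3&2&1&1&1&1&1&1\\
4&2&2&2&2&1&1&1\\
5&2&3&2&2&2&2&1\\
6&2&3&3&2&3&2&2\\
7&2&3&3&3&3&3&3\\
10&4&4&4&4&4&4&4
\end{array}
\]
Condition (i) holds for $\ell$ if no point of $\ell$ has lost less than $\ell\cap\ell_0$. In steps 1--3 and 8--10 this is true because we remove a line $A_i$ which has been removed least often. In steps 4--7 it can be read from the table, with one exception. In step 5, on the line $A_1$, the point $q=b_{12}$ has multiplicity $j-2$ and $b_{34}$ has multiplicity $j-1$. The degree at this moment is $d-4$.

If $j\le1$, then (i) holds all the same. If $2\le j\le d-3$, then (ii) holds. In these cases $G(d,j)$ follows from $G(d-10,j-4)$.

If $j\ge d-2$, we stop after step 4 and check the gluing property directly. The multiplicity $j-1$ at $b_{23},b_{24},b_{34}$ exceeds the degree $d-4$, so congruence at these points is equality. Hence the forms attached to the six lines other than $B_1$ coincide. Every point of $\Pi$ lies on one of these six lines, so their common value is the required form.
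\end{proof}

\begin{cor}\label{cor:direct}
Let $L$ be a center of a magic arrangement $\A$. For all large $m$, we have $Z(\A)=\bigoplus_{L'}Z(\A_{L'})$ in all degrees at most $d_L$, where $L'$ runs over all the lines of $\A$.
\end{cor}
\begin{proof}
For $d=d_L$ we have $j/m\to1/(k_L-1)$, which is smaller than $y_0$ by Lemma~\ref{lem:centers}. So $d'\ge0$ for large $m$. By Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:count}, $\varepsilon=0$, and the sum is direct in degree $d_L$. A relation in lower degree would give one in degree $d_L$ on multiplication by a power of $x$.
\end{proof}

\begin{remark}
When the numbers $m\lambda_L(y_0)$ are integers, $m$ is the total of these weights off any plane of $\A$. Then $J(\A)$ is the power ideal of a vector configuration, in the sense of Ardila and Postnikov~\cite{AP}.
\end{remark}

\section{Proof of the classification}\label{sec:proof}

We return to $\Delta$ and to the ring $S$. For a set $\B$ of planes we now write $F(\B)=\bigoplus_{H\in\B}S(-m)$, and $Z(\B)\subset F(\B)$ for the syzygies over $S$. If $v$ is an interior vertex, $S$ is obtained from the ring generated by the forms of $\A_v$ by adjoining the homogenizing variable $x_0$. So the results of \S\S~\ref{sec:necessary} and~\ref{sec:sufficient} apply to $Z(\A_v)$.

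The modules $F(\A_\gamma)$ and $Z(\A_\gamma)$, over the interior faces $\gamma$, form complexes which fit into an exact sequence
\begin{equation}\label{eq:ses}
0\to\cZ_\bullet\to\cF_\bullet\to\cJ_\bullet\to0.
\end{equation}
Since $H\in\A_\gamma$ if and only if $\gamma\in\Delta_H$, we have
\[
H_i(\cF_\bullet)=\bigoplus_H H_i(\Delta_H,\Delta_H\cap\partial\Delta;\R)\otimes S(-m).
\]

\begin{lem}\label{lem:reduce}
If $C^r(\wD)$ is free for infinitely many $r$, then \textup{(b)} holds. If \textup{(b)} holds, then for any $r$ the module $C^r(\wD)$ is free if and only if the map
\[
\partial:\bigoplus_{e}Z(\A_e)\to\bigoplus_vZ(\A_v)
\]
is surjective. The sums are over the interior edges and the interior vertices.
\end{lem}
\begin{proof}
For large $m$ the complex $\cZ_\bullet$ vanishes in degree $m$, so $H_i(\cJ_\bullet)_m=H_i(\cF_\bullet)_m$. The first claim now follows from Theorem~\ref{thm:Schenck}. If (b) holds, then \eqref{eq:ses} gives $H_0(\cJ_\bullet)=0$ and $H_1(\cJ_\bullet)\cong H_0(\cZ_\bullet)=\operatorname{coker}\partial$.
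\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2).

Assume (2). By Lemma~\ref{lem:reduce}, (b) holds and $\partial$ is surjective for infinitely many $m$. For these $m$ each $Z(\A_v)$ is locally generated. So (a) holds by Proposition~\ref{prop:necessary}.

Suppose that $v_0,\ldots,v_t$ is a trapped segment, with line $L$ and set of planes $\B$. Let $m$ be large, and let $d$ be the lowest degree of $Z(\B)$. Corollary~\ref{cor:direct} gives projections $\pi_i:Z(\A_{v_i})_d\to Z(\B)_d$ which kill the syzygies of all the other lines through $v_i$. Their sum is a surjection
\[
\pi:\bigoplus_vZ(\A_v)_d\to Z(\B)_d\ne0.
\]
We claim that $\pi\circ\partial=0$. An edge which is not on $L$, or which contains no $v_i$, contributes zero. An edge of the path contributes the same element at its two ends, with opposite signs. For any other edge $e\subset L$ containing some $v_i$, the set $\A_e$ is a proper subset of $\B$. Then $Z(\A_e)_d=0$ by Lemma~\ref{lem:rank2}, since $m$ is large. This proves the claim. So $\partial$ fails to be surjective for all large $m$, a contradiction. Hence (c) holds.

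Now assume (3), and fix any $m\ge1$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:sufficient}, it suffices to prove the following. If $L$ is a center at an interior vertex $v$ and $\B=(\A_v)_L$, then the copy of $Z(\B)$ at $v$ lies in the image of $\partial$. We use descending induction on $|\B|$.

Call a vertex $u\in L$ \emph{tight} if it is interior, $L$ is a center of $\A_u$, and $(\A_u)_L=\B$. Take the maximal path in $L$ through $v$ whose vertices are tight and whose edges satisfy $\A_e=\B$. It is not trapped, so it can be continued by an edge $e\subset L$ with $\A_e=\B$. The far end $u$ of $e$ is not tight.

Let $\zeta\in Z(\B)$, and place $\zeta$ on each edge from $u$ to $v$, oriented towards $v$. The image of this chain under $\partial$ is $\zeta$ at $v$, minus $\zeta$ at $u$ if $u$ is interior. If $u\in\partial\Delta$ we are done. Otherwise $(\A_u)_L\supset\B$, and there are two cases.
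\begin{itemize}
\item $L$ is a center of $\A_u$. Then $|(\A_u)_L|>|\B|$, so the copy of $\zeta$ at $u$ is in the image by induction.
\item $L$ is not a center of $\A_u$. By Lemma~\ref{lem:centers}, every center of $\A_u$ lies on more than $|\B|$ planes. By induction and Proposition~\ref{prop:sufficient}, all of $Z(\A_u)$ is in the image.
\end{itemize}
In either case the copy of $\zeta$ at $v$ is in the image. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comb}]
Suppose $\Delta$ satisfies (3), and let $\Delta'$ be an isomorphic complex whose vertices have the same affine matroid. By (c), every center at a vertex $v$ of $\Delta$ is spanned by an edge through $v$. The matroid records which edges and walls are collinear or coplanar. So the corresponding edges of $\Delta'$, with the same weights, show that the arrangement at the corresponding vertex is magic. Conditions (b) and (c) then carry over as well.
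\end{proof}

\section{A finite set of free orders}\label{sec:gap}

When (3) fails, the finite set of $r$ for which $C^r(\wD)$ is free need not be an interval.

\begin{prop}\label{prop:gap}
For the complex of Example~\ref{ex:gap}, $C^r(\wD)$ is free if and only if $r\in\{0,2\}$.
\end{prop}
\begin{proof}
Let $\A$ be the arrangement of the seven planes. It has six triple lines and three double lines. Condition (b) holds, and each interior edge lies on all the planes through its line. By Lemma~\ref{lem:reduce}, $C^r(\wD)$ is free exactly when $Z(\A)$ is locally generated.

For $r=0$ the module is free, as it is for every triangulated ball~\cite{BR}. For $r=1$ the seven squares are linearly dependent, but no line has a syzygy of degree two.

Let $r\ge3$. For $d<2m$ the double lines have no syzygies of degree $d$. Let $s$ be the dimension of $Z(\A_L)_d$ for a triple line $L$. Local generation fails if
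\[
f=7\binom{d-m+2}2-\binom{d+2}2-6s>0.
\]
Lemma~\ref{lem:rank2} gives the following values, where $i\ge1$. In each row $f>0$.
\[
\begin{array}{c|c|c|c}
m&d&s&f\\\hline
4i&7i-1&i(i+1)&i^2+i\\
4i+1&7i+1&(i+1)^2&i^2+2i-2\\
4i+2&7i+3&(i+1)(i+2)&i^2+3i-1\\
4i+3&7i+4&(i+1)^2&i^2+2i
\end{array}
\]

It remains to treat $r=2$. Put $u=y\pm z$. The cubes of $x$, $x+u$ and $x-u$ span the same space as $x^3$, $xu^2$ and $u^3+3x^2u$. It follows that $F(\A)_3\cong J(\A)_3$ has the basis
\[
a_x=[x^3],\quad b_x=[x(y^2+z^2)],\quad a_y,\ b_y,\ a_z,\ b_z,\quad h=[xyz],
\]
where $a_y,b_y,a_z,b_z$ are defined by symmetry. In $N=F(\A)/\sum_LZ(\A_L)$ we have the relations
\[
x[u^3+3x^2u]=u[xu^2]+3u[x^3],\qquad u^2[x^3]=x^2[xu^2].
\]
Averaging the first over the two signs gives $x(a_y+3b_y)=yb_x+2zh+3ya_x$. Add three times the same relation with $x$ and $y$ exchanged, and take the sum and difference of the second relation over the two signs. We obtain
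\[
yb_x=xa_y+zh,\qquad x^2b_x=(y^2+z^2)a_x,\qquad yza_x=x^2h,
\]
together with their images under permutations of the variables.

So $N_4$ is spanned by the $12$ monomial multiples of $a_x,a_y,a_z,h$ and by $xb_x,yb_y,zb_z$. Likewise $N_5$ is spanned by the $24$ monomial multiples of $a_x,a_y,a_z,h$, three of which are redundant. Thus $\dim N_4\le15$ and $\dim N_5\le21$.

The $15$ elements spanning $N_4$ map onto a basis of $P_4$. Hence $J(\A)$ contains all forms of degree at least four, and $N\to J(\A)$ is bijective in degrees at most five. Since $P/J(\A)$ vanishes above degree three, $Z(\A)$ is generated in degrees at most five. Therefore $Z(\A)$ is locally generated.
\end{proof}

\section{Concluding remarks}

Freeness is preserved by localization. So in any dimension, freeness for infinitely many $r$ forces the arrangement at each interior face of codimension three to be magic. We have not determined the conditions at faces of higher codimension.

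\begin{ques}
Let $\Delta\subset\R^n$ be a triangulated ball with $n\ge4$. If $C^r(\wD)$ is free for infinitely many $r$, is it free for all $r$?
\end{ques}

Proposition~\ref{prop:necessary} holds over any field of characteristic zero. The proof of Proposition~\ref{prop:sufficient} uses the real numbers through Theorem~\ref{thm:Murty}. Over $\mathbb{C}$ there are further magic configurations, such as the nine flexes of a smooth cubic.

\begin{ques}
Is $Z(\A)$ locally generated for every $m$ when $\A$ is a complex magic arrangement?
\end{ques}

\begin{thebibliography}{99}

\bibitem{ATY} T.~Abe, H.~Terao and M.~Yoshinaga, \emph{Totally free arrangements of hyperplanes}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem{ABKPR} E.~Ackerman, K.~Buchin, C.~Knauer, R.~Pinchasi and G.~Rote, \emph{There are not too many magic configurations}, Discrete Comput. Geom. \textbf{39} (2008).

\bibitem{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010).

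\bibitem{Billera} L.~Billera, \emph{Homology of smooth splines: generic triangulations and a conjecture of Strang}, Trans. Amer. Math. Soc. \textbf{310} (1988).

\bibitem{BR} L.~Billera and L.~Rose, \emph{Modules of piecewise polynomials and their freeness}, Math. Z. \textbf{209} (1992).

\bibitem{CHT} S.~Cooper, B.~Harbourne and Z.~Teitler, \emph{Combinatorial bounds on Hilbert functions of fat points in projective space}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem{DS} J.~Dalbec and H.~Schenck, \emph{On a conjecture of Rose}, J. Pure Appl. Algebra \textbf{165} (2001).

\bibitem{DiP} M.~DiPasquale, \emph{A homological characterization for freeness of multi-arrangements}, arXiv:1806.05295.

\bibitem{DV} M.~DiPasquale and N.~Villamizar, \emph{A lower bound for splines on tetrahedral vertex stars}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021).

\bibitem{EI} J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra \textbf{174} (1995).

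\bibitem{GS} A.~Geramita and H.~Schenck, \emph{Fat points, inverse systems, and piecewise polynomial functions}, J. Algebra \textbf{204} (1998).

\bibitem{Spect} H.~Schenck, \emph{A spectral sequence for splines}, Adv. in Appl. Math. \textbf{19} (1997).

\bibitem{Alfeld} H.~Schenck, \emph{Splines on the Alfeld split of a simplex and type A root systems}, J. Approx. Theory \textbf{182} (2014).

\bibitem{SchSor} H.~Schenck and T.~Sorokina, \emph{Subdivision and spline spaces}, arXiv:1610.05188.

\bibitem{SS} H.~Schenck and M.~Stillman, \emph{Local cohomology of bivariate splines}, J. Pure Appl. Algebra \textbf{117/118} (1997).

\bibitem{Tsujie} S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb{F}_{121}$}, arXiv:2611.35004.

\end{thebibliography}

\end{document}
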